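# Ascent of weak and strong $F$-regularity with non-Gorenstein fibers

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

All rings in this note are Noetherian of prime characteristic $p$; terminology is recalled in §2. We study a question of Hochster and Huneke [HH2, §7]: if $(R,\mathfrak m)\to(S,\mathfrak n)$ is flat and $R$ is weakly or strongly $F$-regular, which hypotheses on the fibers pass this property to $S$? They treated regular fibers. Aberbach [Ab, Theorems 3.4 and 3.6] showed that a Gorenstein $F$-rational closed fiber suffices, and as far as we know this is still the best hypothesis on the closed fiber alone when $R$ is singular. By an example of Singh [Si1], "Gorenstein" cannot simply be replaced by "$\mathbb Q$-Gorenstein".

We show that for $\mathbb Q$-Gorenstein fibers the only obstruction lies in codimension two. Our theorems hold for the *admissible* maps of Definition 2.3. A flat local map with Cohen–Macaulay closed fiber $A=S/\mathfrak mS$ is admissible in each of the following cases:

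- $A$ is $\mathbb Q$-Gorenstein, and Gorenstein in codimension two;
- $A$ is Gorenstein in codimension one, and $S$ is Cohen–Macaulay and $\mathbb Q$-Gorenstein.

The index may be divisible by $p$, and the residue field extension is arbitrary.

**Theorem 3.4.** *Let $(R,\mathfrak m)\to(S,\mathfrak n)$ be admissible with closed fiber $A$. Then $S$ is weakly $F$-regular in each of the following cases.*

1. *$R$ is weakly $F$-regular, $A$ is $F$-pure, and some $c\in R^\circ$ is a test element for $S$.*
2. *$R$ is $F$-pure, $A$ is strongly $F$-regular, and some $c\in S-\mathfrak mS$ is a test element for $S$.*
3. *$\widehat R$ is weakly $F$-regular (for instance, $R$ is excellent and weakly $F$-regular), and $A$ is strongly $F$-regular.*

For Gorenstein $A$ this recovers the three cases of [Ab, Theorem 3.4]. The strong version is Theorem 3.6, and it needs no $F$-finiteness. Theorem 3.7 treats $F$-purity and $F$-signature.

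One would like to know exactly which fibers permit ascent. Strongly $F$-regular fibers of dimension at most one are regular, so the first case of interest is dimension two. We settle it over an algebraically closed field.

**Theorem 4.4.** *Let $A$ be a complete strongly $F$-regular local ring of dimension two with algebraically closed coefficient field $k$. Consider all flat local maps $R\to S$ of complete local $k$-algebras with residue field $k$ and closed fiber $A$. The following are equivalent.*

1. *Weak $F$-regularity ascends along all of these maps.*
2. *Strong $F$-regularity ascends along all of these maps.*
3. *$S$ is $F$-pure whenever $R$ is regular.*
4. *$A$ is Gorenstein, or $A$ is toric of multiplicity three.*

Thus ascent fails already when $A$ is the fourth Veronese subring of $k[[v,w]]$. In higher dimension we do not obtain a classification. However, neither of the conditions "$\mathbb Q$-Gorenstein" and "Gorenstein in codimension two" can be omitted from the first case above (Example 4.5).

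As in [Ab], we write the socle of the injective hull over $S$ as a product of two socle elements and separate the factors by flatness. Without the Gorenstein hypothesis, Frobenius destroys the flatness that this requires. We restore it by lifting sections of negative powers of the canonical module from the closed fiber. The main new step is Lemma 3.2, which says that such lifting descends through Frobenius.

The closest earlier results concern deformation, which corresponds to a regular base. In $\mathbb Q$-Gorenstein rings, $F$-regularity deforms by [AKM] and $F$-purity deforms by Polstra and Simpson [PS], who need only an $S_2$ fiber that is Gorenstein in codimension one. For deformation, the Gorenstein condition in codimension two is used in [DS, §5], and $S_3$ conditions on anticanonical powers are used in [Si2]. Schwede's $F$-adjunction [Sc] lifts Frobenius splittings for $F$-finite rings when the index is prime to $p$, and [PSZ] studies finite type families with $\mathbb Q$-Cartier relative canonical divisor. Hashimoto [Ha, Theorem 3.37] proves ascent of strong $F$-regularity without a Gorenstein hypothesis, but assumes that the relative Frobenius map is pure.

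## §2. Background for tight closure and canonical modules

We write $q=p^e$, and $R^\circ$ for the complement of the minimal primes of $R$. Let $F^e$ be the Peskine–Szpiro functor, and let $x^q\in F^e(M)$ be the image of $x\in M$. Then $x\in 0^*_M$ means that $cx^q=0$ for some $c\in R^\circ$ and all $q\gg0$. The ring is *weakly $F$-regular* if $0^*_M=0$ for all cyclic $M$, or equivalently for all finitely generated $M$ [HH1, §8]. It is *$F$-regular* if all its localizations are weakly $F$-regular.

Let $(R,\mathfrak m)$ be local, let $E_R$ be the injective hull of its residue field, and let $u$ generate the socle of $E_R$. Put
$$I_e(R)=\operatorname{Ann}_R\big(u^q\in F^e(E_R)\big).$$
The ring is *$F$-pure* if Frobenius is a pure map; equivalently, $I_e(R)\neq R$ for some, hence every, $e>0$. It is *strongly $F$-regular* if $0^*_{E_R}=0$, which agrees with the usual definition for $F$-finite rings [LS]. Strong $F$-regularity implies weak $F$-regularity, and a weakly $F$-regular local ring is an $F$-pure normal domain. For Gorenstein rings, $F$-pure means $F$-injective and strongly $F$-regular means $F$-rational.

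Completion does not change $\mathfrak m$-power torsion modules or their images under $F^e$, so it preserves $F$-purity. It preserves weak $F$-regularity of excellent rings [HH2, §7] and strong $F$-regularity of $F$-finite rings.

An element $c\in R^\circ$ is a *test element* (resp. *big test element*) if $cx^q=0$ for all $q$ whenever $x\in0^*_M$ and $M$ is cyclic (resp. arbitrary). If $R$ is reduced and $F$-finite, the big test elements are the members of $R^\circ$ in an ideal $\tau(R)$. This ideal commutes with localization and completion, and it defines the locus where $R$ is not strongly $F$-regular [LS, HT].

**Lemma 2.1.** *Let $R$ be local and $F$-pure, let $u\in N\subseteq E_R$, and put $\mathfrak a_q=\operatorname{Ann}_R(u^q\in F^e(N))$.*

1. *If $u\notin0^*_N$ and $c\in R^\circ$, then $c\notin\mathfrak a_q$ for $q\gg0$.*
2. *If $\widehat R$ is a domain and $u\notin 0^*_N$ over $\widehat R$, then each power of $\mathfrak m$ contains $\mathfrak a_q$ for $q\gg0$.*

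*Proof.* If $cu^{pq}=0$ then $(cu^q)^p=0$, so $cu^q=0$ by $F$-purity. Thus the $\mathfrak a_q$ descend, which gives (1). In (2), the ideals $\mathfrak a_q\widehat R$ are the corresponding annihilators over $\widehat R$. They have zero intersection, so Chevalley's lemma applies. ∎

Now let $(R,\mathfrak m,K)\to(S,\mathfrak n,L)$ be a flat local map whose closed fiber $A$ is Cohen–Macaulay of dimension $d$. A *relative canonical module* is a finitely generated $\widehat S$-module $\omega$, flat over $R$, such that $\omega_0=\omega/\mathfrak m\omega$ is a canonical module of $\widehat A$.

Such a module exists. By [AFH, Theorem 1.1], $\widehat S$ is a quotient of a complete local ring $T$ that is flat over $R$ with regular closed fiber. The minimal $T$-free resolution of $\widehat S$ reduces modulo $\mathfrak m$ to that of $\widehat A$, so its dual reduces to a resolution of the canonical module of $\widehat A$. By the local flatness criterion [Ma, 22.5], the dual complex resolves a module $\omega$ as required.

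Let $\mathbf z=z_1,\dots,z_d\in S$ lift a system of parameters of $A$, and put $H=H^d_{\mathbf z}(\omega)$. The next lemma is the analogue of [HH2, Lemma 7.10].

**Lemma 2.2.** *The module $H$ is flat over $R$, $H/\mathfrak mH=E_A$, and $E_R\otimes_RH=E_S$. If $b\in H$ lifts a socle generator $\bar b$ of $E_A$, then $u\otimes b$ generates the socle of $E_S$.*

*Proof.* Since $\mathbf z$ is regular on $\omega_0$, each $\omega/(z_1^t,\dots,z_d^t)\omega$ is flat over $R$. Hence so is their direct limit $H$. Also $H/\mathfrak mH=H^d_{\mathfrak n}(\omega_0)=E_A$. Flatness gives
$$\mathbf R\!\operatorname{Hom}_S(A,E_R\otimes_RH)=\mathbf R\!\operatorname{Hom}_R(K,E_R)\otimes_RH=E_A,$$
and therefore $\mathbf R\!\operatorname{Hom}_S(L,E_R\otimes_RH)=L$. An $\mathfrak n$-power torsion module with this property is $E_S$. Its socle is that of the submodule $Ku\otimes_RH=E_A$. ∎

Suppose in addition that $\widehat A$ is Gorenstein in codimension one. Let $U\subseteq\operatorname{Spec}\widehat S$ be the open set where $\omega$ is invertible, and let $\mathcal L=\omega|_U$. A subscript $0$ denotes restriction to the closed fiber. By flatness, $U_0$ is the Gorenstein locus of $\widehat A$, so $\widehat A$ and $\widehat S$ have depth at least two along the complement of $U$. The reflexive powers of $\omega$ and $\omega_0$ are therefore
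$$\omega^{(i)}=H^0(U,\mathcal L^i),\qquad \omega_0^{(i)}=H^0(U_0,\mathcal L_0^i)\qquad(i\in\mathbb Z).$$

**Definition 2.3.** A flat local map is *admissible* if $A$ is Cohen–Macaulay, $\widehat A$ is Gorenstein in codimension one, and there is an integer $r>0$ such that

- (a) $\omega^{(r)}_P$ is free for every prime $P\supseteq\mathfrak m\widehat S$ with $\operatorname{ht}(P/\mathfrak m\widehat S)=2$, and
- (b) $\omega_0^{(-jr)}$ satisfies Serre's condition $S_3$ for every $j>0$.

Condition (a) holds if $\widehat A$ is Gorenstein in codimension two. Condition (b) holds if $A$ is *$\mathbb Q$-Gorenstein*, meaning that it is Gorenstein in codimension one and has a canonical module with a free positive reflexive power. This gives the first case in §1, since completion does not change the codimension of the nonfree locus of a canonical module.

Both conditions hold if $\omega^{(r)}$ is free, and this covers the second case in §1. Indeed, there $\omega_{\widehat S}=\omega_{\widehat R}\otimes_{\widehat R}\omega$, and some $\omega_{\widehat S}^{(r)}$ is free. Localizing at a minimal prime of $\mathfrak m\widehat S$ shows that $\omega_{\widehat R}^{(r)}$ is free. Hence $\omega^{(r)}\cong\omega_{\widehat S}^{(r)}$.

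Admissible fibers need not be $\mathbb Q$-Gorenstein. For example, the vertex of the Segre cone over $\mathbb P^m\times\mathbb P^n$ satisfies (a) and (b) when $m,n\ge2$, because every line bundle on this product has $H^1=0$.

## §3. Tight closure in admissible maps

In this section we prove the ascent theorems. We keep the notation of §2; in particular $A$ is Cohen–Macaulay and $\widehat A$ is Gorenstein in codimension one. For an $\mathfrak m$-primary ideal $I\subset R$, put
$$\Gamma_i(I)=H^0(U,\mathcal L^i/I\mathcal L^i).$$
A section in $\Gamma_i(\mathfrak m)$ *lifts* if it comes from $\Gamma_i(I)$ for every such $I$. The integer $i$ is *liftable* if $\Gamma_i(I')\to\Gamma_i(I)$ is onto for all $\mathfrak m$-primary ideals $I'\subseteq I$.

If $\mathcal M$ is flat over $R$, then $\mathcal M/I\mathcal M$ and $I\mathcal M/I'\mathcal M$ have finite filtrations with factors $\mathcal M_0$. Applied to $\omega$, this shows that $H^0(U,\omega/I\omega)=\omega/I\omega$. Since $F^e(\omega)|_U=\mathcal L^q$, it follows that
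$$\Gamma_{1-q}(I)=\operatorname{Hom}_{\widehat S}\big(F^e(\omega),\,\omega/I\omega\big).\tag{3.1}$$

The first lemma is the usual Grothendieck–Lefschetz argument.

**Lemma 3.1.** *If the map is admissible, then $-jr$ is liftable for every $j>0$.*

*Proof.* Let $U'\supseteq U$ be the locus where $\omega^{(r)}$ is invertible, and let $\mathcal M=(\omega^{(r)}|_{U'})^{-j}$. By (a), the complement $Z$ of $U'_0$ in $\operatorname{Spec}\widehat A$ has codimension at least three.

The line bundle $\mathcal M_0$ has depth at least two along $U'_0-U_0$. So it is the sheaf associated to $\omega_0^{(-jr)}$, and $\Gamma_{-jr}(I)=H^0(U',\mathcal M/I\mathcal M)$. By (b),
$$H^1(U'_0,\mathcal M_0)=H^2_Z(\omega_0^{(-jr)})=0.$$
Hence $H^1(U',I\mathcal M/I'\mathcal M)=0$, which gives the required surjectivity. ∎

**Lemma 3.2.** *Suppose that $R$ and $A$ are $F$-pure. If $pi$ is liftable, then so is $i$. Consequently, if the map is also admissible, then $1-q$ is liftable for infinitely many $q$.*

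*Proof.* It suffices to treat $I=I'+(x)$ with $I':x=\mathfrak m$. Represent $s\in\Gamma_i(I)$ by sections $s_\mu$ of $\mathcal L^i$ on an affine cover of $U$, and write
$$s_\mu-s_\nu\equiv x\,\xi_{\mu\nu}\pmod{I'\mathcal L^i}.$$
Multiplication by $x$ identifies $\mathcal L_0^i$ with $I\mathcal L^i/I'\mathcal L^i$. So the $\xi_{\mu\nu}$ define a class $\xi\in H^1(U_0,\mathcal L_0^i)$, and $s$ comes from $\Gamma_i(I')$ if $\xi=0$.

The $s_\mu^p$ define an element of $\Gamma_{pi}(I^{[p]})$, which by hypothesis comes from $\Gamma_{pi}(I'^{[p]})$. Thus there are local sections $\eta_\mu$ such that the $s_\mu^p-x^p\eta_\mu$ agree modulo $I'^{[p]}$. By flatness,
$$\xi_{\mu\nu}^p-\eta_\mu+\eta_\nu\in(I'^{[p]}:_Rx^p)\,\mathcal L^{pi}.$$
As $R$ is $F$-pure, $x^p\notin I'^{[p]}$, so the colon ideal lies in $\mathfrak m$. Therefore $\xi^p=0$ in $H^1(U_0,\mathcal L_0^{pi})$.

The pure map $\widehat A\to F_*\widehat A$ is a filtered direct limit of split injections, and cohomology commutes with such limits. So Frobenius $H^1(U_0,\mathcal L_0^i)\to H^1(U_0,\mathcal L_0^{pi})$ is injective, and $\xi=0$.

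For the last assertion, write $r=p^ar'$ with $p\nmid r'$. If $q>1$ and $q\equiv1\pmod{r'}$, then $p^a(1-q)$ is liftable by Lemma 3.1. Hence so is $1-q$. ∎

We have $F^e(H)=H^d_{\mathbf z}(F^e(\omega))$, and likewise on the fiber. So by (3.1), each $\sigma\in\Gamma_{1-q}(\mathfrak m)$ induces a map $F^e(E_A)\to E_A$, which we also call $\sigma$. The next proposition replaces the colon ideal computation of [Ab, Proposition 3.2].

**Proposition 3.3.** *Let $N\subseteq E_R$ be a submodule of finite length containing $u$, and let $\mathfrak a=\operatorname{Ann}_R(u^q\in F^e(N))$. Suppose that $\sigma_1,\dots,\sigma_l\in\Gamma_{1-q}(\mathfrak m)$ lift. Then there is $y\in H^l$, with image $\bar y=(\sigma_j(\bar b^q))_j$ in $E_A^l$, such that for $c\in S$,*
$$c\,(u\otimes b)^q=0\ \text{ in }F^e(N\otimes_RH)\quad\Longrightarrow\quad cy\in\mathfrak aH^l.$$
*If $1-q$ is liftable, the $\sigma_j$ can be chosen so that $\operatorname{Ann}_A\bar y=I_e(A)$.*

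*Proof.* Choose an $\mathfrak m$-primary ideal $I$ that kills $F^e(N)$. By (3.1), lifts of the $\sigma_j$ give a map $F^e(H)\to H^l/IH^l$. Let $y\in H^l$ represent the image of $b^q$. The induced map
$$F^e(N\otimes_RH)=F^e(N)\otimes_RF^e(H)\longrightarrow F^e(N)\otimes_RH^l$$
sends $c(u\otimes b)^q$ to $u^q\otimes cy$. Since $H$ is flat, the inclusion $R/\mathfrak a\cong Ru^q\subseteq F^e(N)$ stays injective after tensoring with $H^l$. This proves the implication.

By local duality, $\Gamma_{1-q}(\mathfrak m)=\operatorname{Hom}(F^e(\omega_0),\omega_0)$ is the Matlis dual of $F^e(E_A)$. If the $\sigma_j$ generate it, then $F^e(E_A)\to E_A^l$ is injective. So $\bar y$ and $\bar b^q$ have the same annihilator. ∎

We now prove the main theorems.

**Theorem 3.4.** *Let $(R,\mathfrak m)\to(S,\mathfrak n)$ be admissible with closed fiber $A$. Then $S$ is weakly $F$-regular in each of the following cases.*

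1. *$R$ is weakly $F$-regular, $A$ is $F$-pure, and some $c\in R^\circ$ is a test element for $S$.*
2. *$R$ is $F$-pure, $A$ is strongly $F$-regular, and some $c\in S-\mathfrak mS$ is a test element for $S$.*
3. *$\widehat R$ is weakly $F$-regular and $A$ is strongly $F$-regular.*

*Proof.* Suppose that $0\ne x\in0^*_{S/J}$ for some ideal $J$. Since $E_S$ is injective, some map $S/J\to E_S$ sends $x$ to $u\otimes b$. Its image lies in $N\otimes_RH$ for some $N\subseteq E_R$ of finite length containing $u$. Hence there is $c\in S^\circ$ with
$$c(u\otimes b)^q=0\ \text{ in }F^e(N\otimes_RH)\qquad(q\gg0).$$
In cases (1) and (2) we take $c$ to be the given test element.

In every case $R$ and $A$ are $F$-pure. Let $\mathfrak a_q$ be as in Lemma 2.1. For infinitely many $q$, Lemma 3.2 and Proposition 3.3 give an element $y_q$ of some $H^l$ with
$$cy_q\in\mathfrak a_qH^l,\qquad\operatorname{Ann}_A\bar y_q=I_e(A).\tag{3.2}$$

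In case (1), flatness gives $y_q\in(\mathfrak a_q:_Rc)H^l$. By Lemma 2.1(1), the colon ideal is proper for large $q$. So $\bar y_q=0$, contradicting the $F$-purity of $A$.

In case (2), $\mathfrak a_q\subseteq\mathfrak m$. So the nonzero element $\bar c$ of the domain $A$ lies in $I_e(A)$ for infinitely many $e$. This contradicts Lemma 2.1(1) applied to $E_A$.

In case (3), choose $h$ with $c\in\mathfrak m^hS-\mathfrak m^{h+1}S$. Write $c=\sum x_ic_i$, where the $x_i$ minimally generate $\mathfrak m^h$. Some $c_i$, say $c_1$, lies outside $\mathfrak mS$. By Lemma 2.1(2), $\mathfrak a_q\subseteq\mathfrak m^{h+1}$ for large $q$. Then the image $\sum x_i\otimes\bar c_i\bar y_q$ of $cy_q$ in
$$\mathfrak m^hH^l/\mathfrak m^{h+1}H^l=(\mathfrak m^h/\mathfrak m^{h+1})\otimes_KE_A^l$$
is zero. So $\bar c_1\in I_e(A)$ for infinitely many $e$, which gives the same contradiction as in case (2). ∎

The hypothesis on $\widehat R$ in (3) cannot be weakened, because $R\to\widehat R$ is itself admissible. The next result extends [Ab, Corollary 3.5] for $F$-finite rings.

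**Corollary 3.5.** *Let $R\to S$ be a flat map of $F$-finite rings, with $R$ an $F$-regular domain. Suppose that the local rings of all fibers are Cohen–Macaulay, $F$-pure, $\mathbb Q$-Gorenstein, and Gorenstein in codimension two, and that the generic fiber is strongly $F$-regular. Then $S$ is $F$-regular.*

*Proof.* The ring $S$ embeds in the generic fiber, so it is reduced, and $\tau(S)$ contains a nonzero element of $R$. This element is a test element in every localization of $S$. Theorem 3.4(1) therefore applies to each map $R_{P\cap R}\to S_P$. ∎

**Theorem 3.6.** *Theorem 3.4 remains true with "weakly" replaced by "strongly" and "test element" replaced by "big test element". In particular, if $R$ is $F$-finite and strongly $F$-regular, and the map is admissible with strongly $F$-regular closed fiber, then $S$ is strongly $F$-regular.*

*Proof.* If $0^*_{E_S}\neq0$, it contains $u\otimes b$. Choose $c$ as before, with $c(u\otimes b)^q=0$ in $F^e(E_S)$ for $q\gg0$. Since $F^e$ commutes with direct limits, each of these relations holds in $F^e(N_q\otimes_RH)$ for some $N_q\subseteq E_R$ of finite length.

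The annihilator of $u^q\in F^e(N_q)$ is contained in $I_e(R)$. So (3.2) holds with $\mathfrak a_q=I_e(R)$. The rest of the proof is unchanged, using Lemma 2.1 with $N=E_R$. ∎

For an $F$-finite local ring, the $F$-signature $s(R)=\lim\ell(R/I_e(R))/q^{\dim R}$ exists by [Tu]. The following inequality is due to Yao [Ya] when the fiber is Gorenstein.

**Theorem 3.7.** *Let the map be admissible, with $R$ and $A$ both $F$-pure. Then $S$ is $F$-pure, and*
$$\ell(S/I_e(S))\ \ge\ \ell(R/I_e(R))\cdot\ell(A/I_e(A))$$
*for infinitely many $e$. If the rings are $F$-finite, then $s(S)\ge s(R)\,s(A)$.*

*Proof.* Let $1-q$ be liftable. Take $N$ so large that $I_e(S)$ kills $(u\otimes b)^q$ in $F^e(N\otimes_RH)$. Proposition 3.3 gives $y$ with $I_e(S)y\subseteq I_e(R)H^l$ and $A\bar y\cong A/I_e(A)$.

A composition series of $R/I_e(R)$ filters $H^l/I_e(R)H^l$ with factors $E_A^l$. In each factor, $\bar y$ is the image of an $R$-multiple of $y$. So the $S$-submodule generated by $y$ in $H^l/I_e(R)H^l$ has length at least $\ell(R/I_e(R))\,\ell(A/I_e(A))$. It is a quotient of $S/I_e(S)$, which proves the inequality. The other two assertions follow from it. ∎

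## §4. Fibers of dimension two

Fix an algebraically closed field $k$. A *deformation* of $A$ is a flat local map $R\to S$ of complete local $k$-algebras with residue field $k$ and closed fiber $A$. Put
$$M(f,g)=\begin{pmatrix}x_1&x_2&f\\ g&x_3&x_4\end{pmatrix},\qquad A_{\alpha,\beta}=k[[x_1,\dots,x_4]]/I_2\big(M(x_3^\beta,x_2^\alpha)\big)\quad(\alpha,\beta\ge1).$$
By the continued fraction description of toric surfaces [Ri], the $A_{\alpha,\beta}$ are exactly the toric surface singularities of multiplicity three. They correspond to the chains of rational curves with one $(-3)$-curve and all other curves of self-intersection $-2$.

We begin with a standard normal form.

**Lemma 4.1.** *Every deformation of $A_{\alpha,\beta}$ has the form $S=R[[x_1,\dots,x_4]]/I_2(M(f,g))$, where $f\in R[x_3]$ and $g\in R[x_2]$ are monic and reduce to $x_3^\beta$ and $x_2^\alpha$.*

*Proof.* The Hilbert–Burch resolution lifts by flatness. So $S=R[[\mathbf x]]/I_2(M)$ for some lift $M$ of $M_0=M(x_3^\beta,x_2^\alpha)$.

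Let $W$ be the $k[[\mathbf x]]$-module of $2\times3$ matrices, modulo the submodule generated by all $BM_0$, $M_0C$ and $\partial M_0/\partial x_i$. Let $e_{ij}$ be the matrix units. The derivatives give, in $W$,
$$e_{11}=e_{23}=0,\qquad e_{12}=-\alpha x_2^{\alpha-1}e_{21},\qquad e_{22}=-\beta x_3^{\beta-1}e_{13}.$$
Placing each column of $M_0$ in the first or third position shows that $x_2^\alpha,x_3,x_4$ kill $e_{21}$, and that $x_1,x_2,x_3^\beta$ kill $e_{13}$. Placing each row in the position of the other then gives $x_1e_{21}=x_4e_{13}=0$. So $W$ is spanned over $k$ by the $x_2^ie_{21}$ with $i<\alpha$ and the $x_3^ie_{13}$ with $i<\beta$.

Suppose that $M\equiv M(f,g)$ modulo $\mathfrak m^j$. By the description of $W$, we can make this congruence hold modulo $\mathfrak m^{j+1}$. We do so using row operations, column operations, a change of the variables $\mathbf x$, and a change in the lower coefficients of $f$ and $g$, all trivial modulo $\mathfrak m^j$. These corrections converge. ∎

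**Proposition 4.2.** *Weak and strong $F$-regularity ascend along every deformation of $A=A_{\alpha,\beta}$.*

*Proof.* Write $S$ as in Lemma 4.1. Case (1) of Theorems 3.4 and 3.6 used admissibility only to produce, for infinitely many $q$, a section $\sigma$ that lifts and satisfies $\sigma(\bar b^q)\ne0$. So it suffices to find such sections, and a big test element for $S$ in $R^\circ$.

We may take $\omega=\operatorname{coker}(M(f,g):S^3\to S^2)$. The row $(x_3,-x_2)$ defines a map $\lambda:\omega\to S$. On the fiber, $\lambda$ identifies $\omega_0$ with the radical monomial ideal $J=(x_2,x_3)$. The section $\lambda^{q-1}$ of $\mathcal L^{1-q}$ is defined on all of $U$, so its restriction $\sigma$ to $U_0$ lifts.

The map $v\mapsto\sigma(v^q)$ on $E_A=H^2_{\mathfrak n}(J)$ is induced by Frobenius $J\to F^e_*J$. The standard toric splitting of $A$ preserves $J$, so this map is injective. Thus $\sigma(\bar b^q)\ne0$.

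Next let $Q$ be an algebraic closure of the fraction field of $R$. We claim that every singular point of $Q[\mathbf x]/I_2(M(f,g))$ is formally toric. Where an entry of the matrix is a unit, the ideal is generated by the two minors containing that entry. There are four cases.

- If $x_1$ or $x_4$ is a unit, the point is smooth.
- If $x_2$ is a unit, we get the hypersurface $x_1x_3=x_2g(x_2)$. The case of $x_3$ is symmetric.
- At the origin, if $g(0)\ne0$, the equation $x_2g(x_2)=x_1x_3$ eliminates $x_2$ and leaves $x_1x_4=(\text{unit})\cdot f(x_3)$. The case $f(0)\neq0$ is symmetric.
- At the origin, if $f(0)=g(0)=0$, rescaling the outer columns gives some $A_{\alpha',\beta'}$ over $Q$.

The hypersurfaces that occur are smooth or formally of the type $vw=z^n$. This proves the claim, so the ring is strongly $F$-regular.

Let $S_1$ be the localization of $R[\mathbf x]/I_2(M(f,g))$ at $(\mathfrak m,\mathbf x)$. It has completion $S$, so it is flat over $R$. Its generic fiber is strongly $F$-regular, by the claim and faithfully flat descent. Hence $S_1$ is reduced and $\tau(S_1)$ meets $R^\circ$. Since $\tau(S)=\tau(S_1)S$, we are done. ∎

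For the converse we build a deformation in which every anticanonical section is forced to vanish to high order.

**Proposition 4.3.** *Let $A$ be a complete rational surface singularity over $k$ that is not Gorenstein. Suppose that $S$ is $F$-pure for every deformation $R\to S$ of $A$ with $R$ regular. Then $A\cong A_{\alpha,\beta}$ for some $\alpha,\beta$.*

*Proof.* By [Ar], $A=\widehat{\mathcal O}_{X,x}$ for a normal affine surface $X$ that is smooth away from $x$. Let $Y\to X$ be the minimal resolution, with reduced exceptional divisor $E=\sum E_i$. We use the following standard facts [Li1]. The divisor $E$ is a normal crossing tree of smooth rational curves. A line bundle on $Y$ with nonnegative degree on every $E_i$ has $H^1=0$. Finally, $K_Y\cdot E_i\ge0$ for all $i$, and
$$\kappa:=K_Y\cdot E\ge1$$
because $A$ is not a rational double point.

*Step 1: a deformation of $Y$.* Coherent sheaves on $Y$ have $H^2=0$. So $Y$ has a semiuniversal formal deformation over a power series ring, with tangent space $H^1(Y,T_Y)$.

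There is also a formal deformation $(\mathcal Y',\mathcal E)$ of $(Y,E)$ over $k[[s]]$ that smooths every node of $E$. To construct it, take an affine cover in which each node lies in only one member. On such a member, deform a local equation $h$ of $E$ to $h-s$. On overlaps $E$ is smooth, so the local deformations are isomorphic there. The obstruction to gluing at each order lies in $H^2(Y,T_Y(-\log E))=0$. The formal curve $\mathcal E$ algebraizes to a flat projective curve over $k[[s]]$, whose geometric generic fiber $C$ is $\mathbb P^1$.

Normality of $X$ and $H^1(\mathcal O_Y)=0$ give $H^0(\mathcal O_E(E))=0$. Since $E^2=-\kappa-2$, Riemann–Roch shows that $H^1(\mathcal O_E(E))$ has dimension $n:=\kappa+1$. The map $T_Y\to\mathcal O_E(E)$ has cokernel of finite length, so it is onto on $H^1$. Choose $\theta_1,\dots,\theta_n\in H^1(T_Y)$ mapping to a basis of $H^1(\mathcal O_E(E))$.

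As the semiuniversal base is smooth, there is a formal deformation $\mathcal Y$ of $Y$ over $R=k[[s,t_1,\dots,t_n]]$ that restricts to $\mathcal Y'$ at $\mathbf t=0$ and has Kodaira–Spencer class $\theta_i$ in the direction $t_i$. Let $\Omega$ be its relative canonical bundle, and let $\mathfrak Y$ be its completion along $E$.

*Step 2: vanishing of sections.* The ideal $\mathcal I$ of $\mathcal E$ in $\mathfrak Y$ is locally generated by a regular sequence of length $n+1$. Its normal bundle $\mathcal N$ fits into an exact sequence
$$0\to\mathcal O_E(E)\to\mathcal N|_E\to\mathcal O_E^{\,n}\to0.$$
The connecting map $k^n\to H^1(\mathcal O_E(E))$ sends the standard basis to the images of the $\theta_i$, up to sign, so it is bijective. Hence $\mathcal N|_E$ has no cohomology. By semicontinuity neither does $\mathcal N|_C$, so $\mathcal N|_C\cong\mathcal O(-1)^{n+1}$.

The bundle $\Omega$ has degree $\kappa$ on $C$. So the vector bundle $(\mathcal I^j/\mathcal I^{j+1})\otimes\Omega^{1-p}$ on $\mathcal E$ restricts on $C$ to a sum of copies of $\mathcal O(j-(p-1)\kappa)$. It therefore has no nonzero sections when $j<(p-1)\kappa$. By induction on $j$,
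$$H^0(\mathfrak Y,\Omega^{1-p})=H^0\big(\mathfrak Y,\mathcal I^{(p-1)\kappa}\Omega^{1-p}\big).\tag{4.1}$$

*Step 3: a section from $F$-purity.* For $\mathfrak m$-primary $I$, let $\mathcal Y_I$ be the family over $R/I$, and put $B_I=H^0(\mathcal Y_I,\mathcal O)$. Since $H^1(\mathcal O_Y)=0$, the $B_I$ form a compatible system of flat deformations of $X$. Completing at $x$ and taking the inverse limit gives a deformation $R\to S$ of $A$.

The ring $S\otimes_RR^{1/p}$ is a deformation of $A$ over the regular ring $R^{1/p}$, so it is $F$-pure by hypothesis. It is isomorphic to $S^{(p)}=S\otimes_{R,F}R$. The Frobenius map of $S^{(p)}$ factors as $S^{(p)}\to S\to S^{(p)}$, where the first map is the relative Frobenius. That map is therefore pure and finite, so it has an $S^{(p)}$-linear retraction $\psi$.

Modulo $I$, the map $\psi$ is an element of the completion at $x$ of $\operatorname{Hom}_{B_I^{(p)}}(B_I,B_I^{(p)})$. Duality for the relative Frobenius of the smooth $R/I$-scheme $\mathcal Y_I-E$ gives maps, compatible as $I$ varies,
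$$\operatorname{Hom}_{B_I^{(p)}}(B_I,B_I^{(p)})\longrightarrow H^0(\mathcal Y_I-E,\Omega^{1-p}).$$
The sections on the right extend uniquely across $E$. Indeed, $H^1_E(Y,\omega_Y^{1-p})$ is dual to $H^1(Y,\omega_Y^p)=0$ by duality with supports [Li2], and the statement for $\mathcal Y_I$ follows by induction on the length of $R/I$.

Completing, we obtain from $\psi$ a section $\sigma\in H^0(\mathfrak Y,\Omega^{1-p})$. Let $\sigma_0$ be its restriction to the completion of $Y$ along $E$. The Frobenius operator attached to $\sigma_0$ sends $1$ to $1$. So $\sigma_0$ vanishes to order at most $p-1$ along each $E_i$, since otherwise the image of $1$ would vanish on $E_i$.

*Step 4: conclusion.* By (4.1), $\sigma_0$ vanishes to order at least $(p-1)\kappa$ along each $E_i$. Hence $\kappa=1$, and $\sigma_0$ is a section of $\omega_Y(E)^{1-p}$ that is not identically zero on any $E_i$. Therefore $(K_Y+E)\cdot E_i\le0$, which says that $E_i$ meets at most two other components.

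So $E$ is a chain. A surface singularity whose minimal resolution is a chain of smooth rational curves is toric in every characteristic [LN, §2]. Since $\kappa=1$, the chain has one $(-3)$-curve and all its other curves are $(-2)$-curves. Thus $A\cong A_{\alpha,\beta}$. ∎

**Theorem 4.4.** *For a complete strongly $F$-regular local ring $A$ of dimension two with coefficient field $k$, the following are equivalent.*

1. *Weak $F$-regularity ascends along every deformation of $A$.*
2. *Strong $F$-regularity ascends along every deformation of $A$.*
3. *$S$ is $F$-pure for every deformation $R\to S$ of $A$ with $R$ regular.*
4. *$A$ is Gorenstein, or $A$ is toric of multiplicity three.*

*Proof.* Each of (1) and (2) implies (3). Since $A$ is a rational singularity [Sm], Proposition 4.3 shows that (3) implies (4). Finally, (4) implies (1) and (2), by Theorems 3.4 and 3.6 in the Gorenstein case and by Proposition 4.2 otherwise. ∎

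**Example 4.5.** Apply Theorem 4.4 to the fourth Veronese subring of $k[[v,w]]$, and adjoin power series variables to $S$. This gives strongly $F$-regular $\mathbb Q$-Gorenstein fibers of every dimension $d\ge2$ for which ascent fails. So condition (a) of Definition 2.3 cannot be omitted.

Condition (b) cannot be omitted either, even for isolated toric singularities of dimension three. We use the familiar device of moving blown-up points. Let $V$ be obtained from $\mathbb P^2_{k[[t]]}$ by blowing up thirteen sections in succession, each passing through a torus-fixed point of the current special fiber. Choose their local coordinates in $tk[[t]]$ to be algebraically independent over $k$. Then $V_0$ is toric, while the generic fiber $V_\eta$ is the blowup of the plane at thirteen general points.

These points lie on a smooth quartic. Its strict transform $D$ has $D^2=3$ and $K\cdot D=1$. So $D$ is nef and $H^0(V_\eta,\omega^{1-p})=0$, whence $V_\eta$ is not Frobenius split.

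Let $S$ be the section ring of an ample line bundle on $V$, localized at its homogeneous maximal ideal. It is flat over $k[[t]]$. Nef line bundles on $V_0$ have no higher cohomology, so $S/tS$ is the local ring at the vertex of a toric cone over $V_0$. This fiber is strongly $F$-regular and is regular in codimension two. But $S$ is not even $F$-pure, because it localizes to the vertex of the cone over $V_\eta$.

## References

- [Ab] I. M. Aberbach, *Extension of weakly and strongly F-regular rings by flat maps*, J. Algebra 241 (2001), 799–807.
- [AKM] I. M. Aberbach, M. Katzman, B. MacCrimmon, *Weak F-regularity deforms in Q-Gorenstein rings*, J. Algebra 204 (1998).
- [Ar] M. Artin, *Algebraic approximation of structures over complete local rings*, Publ. Math. IHÉS 36 (1969).
- [AFH] L. Avramov, H.-B. Foxby, B. Herzog, *Structure of local homomorphisms*, J. Algebra 164 (1994).
- [DS] A. De Stefani, I. Smirnov, *Stability and deformation of F-singularities*, arXiv:2002.00242.
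- [HT] N. Hara, S. Takagi, *On a generalization of test ideals*, Nagoya Math. J. 175 (2004).
- [Ha] M. Hashimoto, *F-pure homomorphisms, strong F-regularity, and F-injectivity*, arXiv:0908.2703.
- [HH1] M. Hochster, C. Huneke, *Tight closure, invariant theory, and the Briançon–Skoda theorem*, J. Amer. Math. Soc. 3 (1990).
- [HH2] M. Hochster, C. Huneke, *F-regularity, test elements, and smooth base change*, Trans. Amer. Math. Soc. 346 (1994).
- [LN] Y. Lee, N. Nakayama, *Simply connected surfaces of general type in positive characteristic via deformation theory*, arXiv:1103.5185.
- [Li1] J. Lipman, *Rational singularities, with applications to algebraic surfaces and unique factorization*, Publ. Math. IHÉS 36 (1969).
- [Li2] J. Lipman, *Desingularization of two-dimensional schemes*, Ann. of Math. 107 (1978).
- [LS] G. Lyubeznik, K. E. Smith, *On the commutation of the test ideal with localization and completion*, Trans. Amer. Math. Soc. 353 (2001).
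- [Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
- [PSZ] Z. Patakfalvi, K. Schwede, W. Zhang, *F-singularities in families*, arXiv:1305.1646.
- [PS] T. Polstra, A. Simpson, *F-purity deforms in Q-Gorenstein rings*, arXiv:2009.13444.
- [Ri] O. Riemenschneider, *Deformationen von Quotientensingularitäten (nach zyklischen Gruppen)*, Math. Ann. 209 (1974).
- [Sc] K. Schwede, *F-adjunction*, Algebra Number Theory 3 (2009).
- [Si1] A. K. Singh, *F-regularity does not deform*, Amer. J. Math. 121 (1999).
- [Si2] A. K. Singh, *Deformation of F-purity and F-regularity*, J. Pure Appl. Algebra 140 (1999).
- [Sm] K. E. Smith, *F-rational rings have rational singularities*, Amer. J. Math. 119 (1997).
- [Tu] K. Tucker, *F-signature exists*, Invent. Math. 190 (2012).
- [Ya] Y. Yao, *Observations on the F-signature of local rings of characteristic p*, J. Algebra 299 (2006).
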